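\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
{\LARGE\bfseries\sffamily The Local Semicircle Law for Random Band\\[0.2cm] Matrices with Almost Uncorrelated Entries}
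\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textbf{Abstract.} Fleermann, Kirsch and Kriecherbauer proved the global semicircle law for periodic band matrices with almost uncorrelated entries. We prove local laws and rates of convergence for such matrices, using only bounds on mixed moments. The results are stated in terms of an \emph{order} $L\le b$, where $b$ is the bandwidth, which quantifies these bounds. The semicircle law holds down to the scale $1/L$, in mean if $L\le b^{1/2-\eps}$, and almost surely if the entries are signs or if the bandwidth is proportional to the dimension and a stronger moment bound holds. For full matrices the scale $1/L$ is optimal for every $L$, and at $L=n$ the error bounds are those known for Wigner matrices.
\end{abstract}

\section{Introduction}

Let $X_n$ be a real symmetric random $n\times n$ matrix and let $\sigma_n$ be its empirical spectral distribution (ESD). For independent centered entries of variance $1/n$, Wigner's law \cite{Wigner} says that $\sigma_n$ tends to the semicircle distribution $\sigma$ with density $\frac1{2\pi}\sqrt{(4-x^2)_+}$. A \emph{local} law says that $\sigma_n(I)$ is close to $\sigma(I)$ even for intervals $I$ that shrink with $n$. It also gives a rate of convergence and bounds on eigenvectors.

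Hochst\"attler, Kirsch and Warzel \cite{HKW} replaced independence by a bound on mixed moments in which each entry that occurs exactly once contributes a factor $n^{-1/2}$. Fleermann, Kirsch and Kriecherbauer \cite{FKK} allowed a factor $n^{-\alpha}$ and considered periodic band matrices of bandwidth $b_n\to\infty$. Their main theorem gives the semicircle law in probability for $\alpha\ge\frac12$. Under summability conditions it gives almost sure convergence for $\{-1,1\}$-valued entries, for \emph{strongly} almost uncorrelated entries with $\alpha>\frac12$, and for independent entries. Catalano, Fleermann and Kirsch \cite{CFK} weakened these conditions. All of these results are global and state no rate.

In this paper we prove local versions of the three statements of \cite{FKK} on dependent entries (Theorem~\ref{thm:main}). The hypotheses of \cite{FKK} contain unspecified constants, and by themselves they imply no rate at all, however large $\alpha$ is (Remark~\ref{rem:norate}). We therefore measure the moment bounds by one parameter, the order $L_n$. Every ensemble of \cite{FKK} with $b_n=o(n^{2\alpha})$ has an order $L_n\to\infty$. For example, full sign matrices in which products of $s$ distinct entries have expectation at most $(Ks)^{s/2}n^{-\alpha s}$ in modulus converge almost surely at the rate $n^{-\min(2\alpha-1,1)+\eps}$. Theorem~\ref{thm:sharp} shows that order $L$ does not allow a scale or rate below $1/L$.

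Earlier local laws for correlated symmetric matrices use further structure. In \cite{AEK,Che,EKS} the correlations decay with the distance between the entries. In \cite{FKKlocal} the entries are conditionally independent and identically distributed. We assume neither. For Kolmogorov bounds under limited independence see \cite{SXT}. Chen and Li \cite{CL} recently showed that closeness to the GOE on polynomials of low degree determines the spectral law after Gaussian noise has been added. No noise is added here.

Our proof compares $X_n$ with a matrix of independent signs, whose local law is due to Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY}. Since conjugation by a diagonal sign matrix preserves the spectrum, only graphs with prescribed degree parities enter the comparison, and there are few of them. For sign entries it remains to apply the Cauchy-Schwarz argument known from the low-degree likelihood ratio \cite{KWB}. For general entries, whose third and higher powers need not decorrelate, we build an approximate resolvent by reducing polynomials modulo powers of $x_e^2-1$.

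Section~2 states the results, Section~3 contains examples and the lower bound, and Section~4 contains the proof.

Three questions remain open. First, for general entries and $b_n=o(n)$ we reach the scale $1/L$ only in mean and only for $L\le b_n^{1/2-\eps}$; our almost sure result has a larger scale there. Second, in the borderline case $\alpha=\frac12$, $b_n\asymp n$ of \cite{HKW,FKK} the order need not diverge, and then we add nothing to the global law. Third, our lower bound concerns the order. We do not know whether the exponent $2\alpha-1$ above is optimal for sign matrices.

\section{Statement of Main Results}

A \emph{triangular scheme} $(a_n)_n$ is a sequence of real symmetric random $n\times n$ matrices. A \emph{bandwidth} $b=b_n$ is an odd integer less than $n$, or $n$ itself. We always assume $b_n\to\infty$. For $u,v\in[n]=\{1,\dots,n\}$ write $u\sim v$ if $b=n$ or if their distance in $\mathbb Z/n\mathbb Z$ is at most $(b-1)/2$. The unordered pairs $e=uv$ with $u\sim v$, loops included, form the edge set $\Ecal$. Each vertex has $b$ neighbors, counting itself. We abbreviate
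\[
a_e=a_n(u,v),\qquad y_e=a_e^2-1,\qquad a_S=\prod_{e\in S}a_e,\qquad y_S=\prod_{e\in S}y_e .
\]
The \emph{periodic band matrix} $X_n$ has the entries $a_{uv}/\sqrt b$ for $u\sim v$, $u\ne v$, the diagonal entries $\vartheta a_{uu}/\sqrt b$, and zeros elsewhere. Here $\vartheta=1$ as in \cite{FKK}, or $\vartheta=\sqrt2$ as in the GOE.

In \cite{FKK} a scheme is called \emph{$\alpha$-almost uncorrelated} if for distinct unordered pairs $e_1,\dots,e_l$ and all $\delta_i\ge1$
\begin{equation}\label{eq:AAU}
|\E a_{e_1}^{\delta_1}\cdots a_{e_l}^{\delta_l}|\le C_{\delta_1+\dots+\delta_l}\,n^{-\alpha\#\{i:\delta_i=1\}},\qquad
|\E a_{e_1}^2\cdots a_{e_l}^2-1|\le C_n^{(l)},
\end{equation}
where $C_n^{(l)}\to0$ for each $l$. The following is a quantitative form of these conditions.

\begin{definition}\label{def:order}
Let $1\le L=L_n\le b$, and put $\gamma_0=1$ and $\gamma_s=(s/(Lb))^{s/2}$. The scheme is \emph{of order $L$} if there is a constant $K$ such that for large $n$, all disjoint $S,T\subseteq\Ecal$ and all distinct edges $e,f\notin S\cup T$:
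\begin{enumerate}
\item[(O1)] $|\E\, a_Sa_T^2|\le K\gamma_{|S|}$,
\item[(O2)] $|\E\, y_ey_f\,a_Sa_T^2|\le KL^{-2}\gamma_{|S|}$,
\item[(O3)] $|\E\, g\,a_Sa_T^2|\le KbL^{-2}\gamma_{|S|}$ for $g\in\{y_e^2,\ a_ey_ey_f,\ a_ea_fy_ey_f\}$.
\end{enumerate}
It is \emph{strongly of order $L$} if there are constants $K_3,K_4,\dots$ such that for large $n$, all disjoint $S,T,U\subseteq\Ecal$ and all $d_e\ge3$:
\begin{enumerate}
\item[(SO)] $\big|\E\, a_S\,y_T\prod_{e\in U}a_e^{d_e}\big|\le\gamma_{|S|+|T|}\prod_{e\in U}K_{d_e}$.
\end{enumerate}
Each bound is required only if the polynomial under the expectation has degree at most $L$.
\end{definition}

Both properties persist when $L$ is decreased. For $\{-1,1\}$-valued entries, order $L$ just means $|\E a_S|\le K\gamma_{|S|}$ for $|S|\le L$.

\begin{lemma}\label{lem:translation}
Let $(a_n)_n$ be $\alpha$-almost uncorrelated, where $\alpha>0$.
\begin{enumerate}
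\item[i)] Put $C^*=\max(1,\max_{k\le L}C_k)$. The scheme is of order $L$ if
\[
4C^*L^2\le\min\big(b,\ n^\alpha/\sqrt{Lb}\big)\qquad\text{and}\qquad 4L^2\max_{l\le L}C_n^{(l)}\le1 .
\]
In particular, if $b_n=o(n^{2\alpha})$, then it has some order $L_n\to\infty$.
\item[ii)] If the entries are $\{-1,1\}$-valued and $C_k\le(Kk)^{\nu k}$ with $\nu\ge\frac12$, then the scheme is of order $L=\min\big(b,K^{-1}(n^{2\alpha}/b)^{1/(2\nu)}\big)$, provided $L\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Each polynomial in (O1)--(O3) is a signed sum of at most four monomials. If $s=|S|\ge1$, its expectation is at most $4C^*n^{-\alpha s}\le L^{-2}\gamma_s$ in modulus. If $S=\emptyset$, then \eqref{eq:AAU} gives the bounds $2$, $L^{-2}$ and $4C^*\le bL^{-2}$ respectively. If $b_n=o(n^{2\alpha})$, the hypotheses hold eventually for every fixed $L$, hence also for some slowly diverging $L_n$.

ii) We have $(Ks)^{\nu s}n^{-\alpha s}\le\gamma_s$ for all $s\le L$.
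\end{proof}

For $z\in\mathbb C$ with $\eta=\im z>0$ let $G=(X_n-z)^{-1}$, $m_n=\frac1n\tr G$ and $m=\int(x-z)^{-1}\sigma(\mathrm dx)$. We call the band \emph{wide} if $\liminf b_n/n>0$. In this case we set $\Ical=[-2,2]$. Otherwise $\Ical$ is any fixed compact subinterval of $(-2,2)$.

\begin{definition}
The \emph{local law holds at scale $1/M$} if for all $\eps,D>0$ and large $n$, with probability at least $1-n^{-D}$,
\begin{equation}\label{eq:local}
\max_{u,v}|G_{uv}-m\delta_{uv}|\le\frac{n^\eps}{\sqrt{b\eta}},\qquad
|m_n-m|\le\frac{n^\eps}{M\eta},\qquad
|\sigma_n(I)-\sigma(I)|\le\frac{n^\eps}{M}
\end{equation}
for all $z$ with $\re z\in\Ical$, $n^\eps/M\le\eta\le1$, and all intervals $I\subseteq\Ical$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X_n)_n$ be the periodic band matrices based on a triangular scheme $(a_n)_n$.
\begin{enumerate}
\item If the scheme is of order $L\to\infty$ and $L\le b^{1/2-\eps}$ for some $\eps>0$, then there is a constant $C$ such that for large $n$
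\[
\max_v\E|G_{vv}-m|\le\frac{C}{L\eta},\qquad \E|\sigma_n(I)-\sigma(I)|\le\frac{C\log L}{L}
\]
whenever $\re z\in\Ical$, $CL^{-1}\log L\le\eta\le1$, and $I\subseteq\Ical$ is an interval.
\item If the scheme is of order $L$ and $\{-1,1\}$-valued, then the local law holds at scale $1/L$.
\item If the scheme is strongly of order $L$, then the local law holds at scale $1/M$ with $M=\max(L^{1/3},Lb^2/n^2)$. In particular, it holds at scale $1/L$ for wide bands.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:translation}, statement 1 applies to every $\alpha$-almost uncorrelated scheme with $b_n=o(n^{2\alpha})$, also for $\alpha<\frac12$. In statements 2 and 3, the bounds \eqref{eq:local} hold almost surely for large $n$ by the Borel-Cantelli lemma. A unit eigenvector $\psi$ with eigenvalue $\lambda\in\Ical$ satisfies $|\psi(v)|^2\le\eta\im G_{vv}(\lambda+\ii\eta)$, so these statements also give $\|\psi\|_\infty^2\le n^\eps/M$.
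\end{remark}

\begin{corollary}
Let the band be wide, $\alpha>\frac12$ and $\nu\ge\frac12$. Assume the hypotheses of Lemma~\ref{lem:translation} ii), or assume (SO) with $(Ks)^{\nu s}n^{-\alpha s}$ in place of $\gamma_s$ for all degrees up to $n$. Then for every $\eps>0$, almost surely for large $n$,
\[
\sup_{x\in\R}\big|\sigma_n((-\infty,x])-\sigma((-\infty,x])\big|\le n^{-\min\left(1,\frac{2\alpha-1}{2\nu}\right)+\eps}.
\]
\end{corollary}
\begin{proof}
Apply statement 2 or 3 with $L$ as in Lemma~\ref{lem:translation} ii). The choice $I=[-2,2]$ controls the mass outside $\Ical$.
\end{proof}

\section{Examples}

\subsection{Curie-Weiss Ensembles}

Let the $a_e$ be distinct spins of a Curie-Weiss model with $n^2$ spins at inverse temperature $\beta\in(0,1]$. With $F(t)=t^2/(2\beta)-\log\cosh t$, the de Finetti representation (see \cite{FKKlocal}) reads
\[
\E a_S=\int_\R\tanh^s(t)\,\ee^{-n^2F(t)}\mathrm dt\Big/\int_\R \ee^{-n^2F(t)}\mathrm dt,\qquad s=|S|.
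\]
For $\beta<1$ we have $F(t)\asymp t^2$, so $|\E a_S|\le(Ks)^{s/2}n^{-s}$. For $\beta=1$ we have $F(t)\asymp\min(t^2,t^4)$, so $|\E a_S|\le(Ks)^{s/4}n^{-s/2}$. By Lemma~\ref{lem:translation} ii) and statement 2, the local law holds at scale $1/b$ for $\beta<1$ and at scale $\max(1/b,b/n)$ for $\beta=1$. For full matrices a weak local law at scale $1/n$, which includes $\beta=1$, is proved in \cite{FKKlocal}.

\subsection{Correlated Gaussian Entries}

\begin{theorem}\label{thm:gauss}
Let the $a_e$ be jointly Gaussian, centered and of unit variance, with $|\E a_ea_f|\le1/(Lb)$ for $e\ne f$, where $1\le L\le b$. Then the scheme is strongly of order $L$, and the local law holds at scale $1/L$ for every bandwidth.
\end{theorem}
\begin{proof}
Let $\mathrm{He}_j$ be the monic Hermite polynomials. By Wick's formula, $\E\prod_e\mathrm{He}_{j_e}(a_e)$ is a sum over pairings of $j=\sum_ej_e$ points in which each pair joins two different edges. Hence
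\begin{equation}\label{eq:hermite}
\Big|\E\prod\nolimits_e\mathrm{He}_{j_e}(a_e)\Big|\le\gamma_j .
\end{equation}
Since $\gamma_j$ decreases for $j\le L$, we obtain (SO) by expanding each $a_e^{d_e}$ in Hermite polynomials. The local law is proved at the end of Section~\ref{sec:signs}.
\end{proof}

For the Gaussian ensembles of \cite{FKK} the scale is $\max(1/b,\,bn^{-2\alpha})$.

\subsection{Ensembles with Few Distinct Eigenvalues}

The next construction uses the argument behind the degree principle for symmetric polynomials, cf.\ \cite{Timofte}.

\begin{theorem}\label{thm:sharp}
Let $b=n$ and let $2\le L_n<n$ be integers. There is a scheme whose mixed moments of degree at most $L$ are those of independent standard Gaussians, and for which $X_n$, with $\vartheta=\sqrt2$, has at most $L$ distinct eigenvalues. With an absolute constant $c>0$ it satisfies
\begin{equation}\label{eq:lower}
\sup_{I\subseteq[-1,1]}\E|\sigma_n(I)-\sigma(I)|\ge c/L .
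\end{equation}
For $L\le c\sqrt n$ this bound also holds with $\vartheta=1$.
\end{theorem}
\begin{proof}
Write a GOE matrix as $O\diag(\lambda)O^T$, with $O$ Haar distributed and independent of $\lambda$. Let $\pi_j(t)=\sum_it_i^j$. The set of $t\in\R^n$ with $\pi_j(t)=\pi_j(\lambda)$ for all $j\le L$ is compact. Let $\lambda'$ be the lexicographically smallest maximizer of $\pi_{L+1}$ on it; this is a Borel function of $\lambda$. If $\lambda'$ had $L+1$ distinct coordinates, the Jacobian of $(\pi_1,\dots,\pi_{L+1})$ at $\lambda'$ would have full rank by Vandermonde's formula. The map would then be open near $\lambda'$, contradicting maximality.

Put $X_n=O\diag(\lambda')O^T$, which defines $a_n$. For a polynomial $Q$ of degree at most $L$, the Haar average of $Q(O\diag(t)O^T)$ is a symmetric polynomial of degree at most $L$ in $t$. It is therefore a function of $\pi_1(t),\dots,\pi_L(t)$, and $\E Q(X_n)$ equals its GOE value.

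Let $\Delta(x)=(\sigma_n-\sigma)((-\infty,x])$. We can divide $[-1,1]$ into at most $L+1$ intervals on which $\Delta'\le-\frac14$. Hence $\inf_{t\in\R}\int_{-1}^1|\Delta(x)-t|\,\mathrm dx\ge c/L$. Taking $t=\Delta(-1)$ and then expectations gives \eqref{eq:lower}. By the Hoffman-Wielandt inequality, passing to $\vartheta=1$ changes $\Delta$ in $L^1(\R)$ by an amount whose expectation is at most $n^{-1/2}$. This proves the last claim.
\end{proof}

\begin{remark}\label{rem:norate}
This scheme is strongly of order $L$, and it is of order $L$ if $L\le\sqrt n$. So for full matrices the scale and the rate in statements 1 and 3 are optimal up to the factors $\log L$ and $n^\eps$.

If $L_n\to\infty$, the moments of each fixed degree are eventually those of independent Gaussians. The scheme then satisfies, for every $\alpha>\frac12$, all hypotheses of statement 3 of the main theorem of \cite{FKK}. By \eqref{eq:lower} it can nevertheless converge arbitrarily slowly.
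\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $n$ is large and $C,c>0$ do not depend on $n$, $z$ or matrix indices. We write $Y\prec Z$ if $\Prob(|Y|>n^\eps Z)\le n^{-D}$ for all $\eps,D>0$ and large $n$.

Let $x=(x_e)_{e\in\Ecal}$ be variables and let $H(x)$ be the band matrix built from them, so that $X_n=H(a)$. Let $\xi=(\xi_e)$ be independent uniform signs, $W=H(\xi)$ and $\Gs(z)=(W-z)^{-1}$. For a polynomial $Q$ put $\|Q\|^2=\E|Q(\xi)|^2$. If $Q=\sum_Sf_Sx_S$ is multi-affine, then $\|Q\|^2=\sum_S|f_S|^2$. Given $v\in[n]$, let $A=[n]$ for wide bands and $A=\{j:j\sim v\}$ otherwise. We use the following known result.

\begin{theorem}[\cite{EKYY,BvH}]\label{thm:indep}
Fix $\eps>0$. Let $b\ge n^\eps$, $\re z\in\Ical$, $b^{\eps-1}\le\eta\le1$ and $\Psi=(b\eta)^{-1/2}$. Then
\begin{equation}\label{eq:indep}
\max_{u,w}|\Gs_{uw}-m\delta_{uw}|\prec\Psi,\qquad \frac1{|A|}\sum_{j\in A}\Gs_{jj}-m\prec\Psi^2,
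\end{equation}
and $\Prob(\|W\|_{\mathrm{op}}>\frac52+t)\le\ee^{-cb(1+t^2)}$ for $t\ge0$. The same holds for independent standard Gaussian $\xi_e$.
\end{theorem}

The bounds \eqref{eq:indep} are Theorem~2.3 and, for the local average, Theorem~4.6 of \cite{EKYY}. The stability parameters needed there are $O(\log n)$ by \cite[Appendix~A]{EKYY}, because the circulant variance matrix has spectrum in $[-\frac12,1]$, with a gap below $1$ if the band is wide. For $\vartheta=\sqrt2$ one first rescales $W$ by $(1+1/b)^{-1/2}$, which changes $m$ by $O(\Psi^2)$. The norm bound follows from \cite[Corollaries~3.9 and 3.12]{BvH}. We also use the Ward identity $\sum_u|G_{uv}|^2=\eta^{-1}\im G_{vv}$, valid for every symmetric matrix.

The claims about intervals follow from those about $m_n$ by a form of Pleijel's inequality \cite{Pleijel}, applied with $\eta_0=CL^{-1}\log L$ or $\eta_0=n^\eps/M$.

\begin{lemma}
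Let $I$ have endpoints $t_1\le t_2$, let $0<\eta_0\le1$, and let $\mathcal P$ be the polygonal path through $t_1+\ii\eta_0$, $t_1+\ii$, $t_2+\ii$, $t_2+\ii\eta_0$. Then
\[
|\sigma_n(I)-\sigma(I)|\le C\eta_0\Big(1+\sum_{i=1,2}|(m_n-m)(t_i+\ii\eta_0)|\Big)+\int_{\mathcal P}|m_n-m|\,|\mathrm dz| .
\]
\end{lemma}
\begin{proof}
We have $|\frac\pi2\operatorname{sgn}t-\arctan t-\frac t{1+t^2}|\le\frac C{1+t^2}$ for either convention $\operatorname{sgn}0=\pm1$. Put $t=(t_i-\lambda)/\eta_0$ and integrate in $\lambda$ against $\sigma_n$ and $\sigma$. The two fractions give $-\eta_0$ times the real part and $\eta_0$ times the imaginary part of the Stieltjes transforms, and $|m|\le1$. The arctangents give $\im\int_{t_1+\ii\eta_0}^{t_2+\ii\eta_0}(m_n-m)\,\mathrm dz$. Now deform the contour to $\mathcal P$.
\end{proof}

\subsection{Combinatorics}

The \emph{boundary} $\partial Y$ of a multiset $Y$ of edges is its set of vertices of odd degree, where loops count twice. A connected component of $Y$ is \emph{closed} if it contains no such vertex. A polynomial \emph{has boundary} $B$ if each of its monomials does. For any polynomial $p$, the entry $p(H)_{uv}$ has boundary $\{u\}\triangle\{v\}$. Under multiplication, boundaries combine by symmetric difference.

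In this subsection all edges lie in a vertex set $V$ with $|V|\le\omega b$, where $\omega\ge1$.

\begin{lemma}\label{lem:count}
Let $|B|=2j$. The number of multisets of $i$ edges with boundary $B$ and $\ell$ closed components is at most $(2b)^i\,(2j/b)^j\,\omega^\ell/\ell!$.
\end{lemma}
\begin{proof}
By Euler's theorem such a multiset splits into $\ell$ closed trails and $j$ open trails, each vertex of $B$ being an endpoint of exactly one open trail. There are at most $(\omega b)^\ell/\ell!$ choices for the set of starting points of the closed trails, and at most $2^i$ choices for the lengths of all trails. We start each open trail at the smallest vertex of $B$ not yet used as an endpoint. The last step of an open trail has at most $2j$ choices, and that of a closed trail is forced. Each of the other $i-j-\ell$ steps has at most $b$ choices.
\end{proof}

The next lemma transfers second moments from $\xi$ to $a$. Put $c_0=10^{-3}$.

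\begin{lemma}\label{lem:gram}
Let $F=\sum f_Sx_S$ and $F'=\sum f'_Sx_S$ be multi-affine of degree at most $k$, with boundaries $B$ and $B'$, where $|B\triangle B'|=2r$. If $k\omega\le c_0L$, then
\[
\sum_{S,S'}|f_Sf'_{S'}|\,2^{|S\triangle S'|}\gamma_{|S\triangle S'|}\le C_r\,b^{-r/2}\,\|F\|\,\|F'\| .
\]
If instead $k\le c_0L$ and $\omega\le2k$, the same bound holds for the sum over those $S,S'$ for which $S\triangle S'$ contains no loop.
\end{lemma}
\begin{proof}
Write $T=S\cap S'$, $Y=S\setminus T$ and $Y'=S'\setminus T$. The \emph{type} $(i,\ell)$ of $Y$ consists of its size and its number of closed components. Fix the types $(i,\ell)$ and $(i',\ell')$ of $Y$ and $Y'$, and put $s=i+i'$.

The set $T$ determines $\partial Y=B\triangle\partial T$ and $\partial Y'=B'\triangle\partial T$. Their sizes $2j$ and $2j'$ satisfy $j+j'\ge r$ and $j,j'\le k\le c_0b$. In this range $(2j/b)^j$ decreases in $j$, so $(2j/b)^j(2j'/b)^{j'}\le C_rb^{-r}$. Apply the Cauchy-Schwarz inequality to the sums over $Y$ and $Y'$, using Lemma~\ref{lem:count}, and then to the sum over $T$. The contribution of the fixed types is at most
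\begin{equation}\label{eq:types}
C_r\,b^{-r/2}\,2^s\gamma_s(2b)^{s/2}\sqrt{\kappa_{i,\ell}\,\kappa_{i',\ell'}}\;\|F\|\,\|F'\|,
\end{equation}
where $\kappa_{i,\ell}$ is $\omega^\ell/\ell!$ times the largest possible number of admissible subsets $Y$ of type $(i,\ell)$ in a set of at most $k$ edges.

In the first case, $\kappa_{i,\ell}\le(\omega k)^i/i!$. In the second case $Y$ has no loops. Delete one edge from each closed component. The component stays connected, and its two vertices of odd degree identify the deleted edge. So $Y$ is determined by $i-\ell$ edges and a marking of some of their components, which gives
\[
\kappa_{i,\ell}\le\frac{(2k)^\ell}{\ell!}\cdot\frac{2^ik^{i-\ell}}{(i-\ell)!}\le\frac{(8k)^i}{i!}.
\]
In both cases $\kappa_{i,\ell}\le(8c_0L)^i/i!$. Since $1/(i!\,i'!)\le(2\ee/s)^s$, the expression \eqref{eq:types} is at most $C_rb^{-r/2}(128\,\ee\,c_0)^{s/2}\|F\|\|F'\|$. There are at most $(s+1)^3$ pairs of types for each $s$, and $128\,\ee\,c_0<1$.
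\end{proof}

\subsection{Polynomial Approximation of the Resolvent}\label{sec:approx}

Fix $v\in[n]$ and $z$ with $\re z\in\Ical$, $\eta\le1$. Let $k\ge1/\eta$ be an integer; our choices will satisfy $k\to\infty$ and $k\le b^{1-c}$. With the Chebyshev polynomial $\mathcal T_k$ put
\[
\rho(t)=\frac{\mathcal T_k(t/4)}{\mathcal T_k(z/4)},\qquad p(t)=\frac{1-\rho(t)}{t-z},\qquad P=p(H(x)),\qquad R=\rho(H(x)).
\]
Then
\begin{equation}\label{eq:inverse}
(H-z)P=1-R .
\end{equation}
The columns of $P$ and $R$ with index in $A$ involve only edges inside a set $V$ with $|V|\le\omega b$, where
\[
\omega=\min(k+1,\,n/b).
\]
Indeed, take $V=[n]$ for wide bands, and otherwise the ball of radius $k+1$ around $v$ in the graph $\Ecal$.

The identity $\mathcal T_k(\cos\varphi)=\cos k\varphi$ gives $|\mathcal T_k(z/4)|\ge\sinh(k\eta/5)$. It also gives $|\mathcal T_k(\zeta/4)|\le\ee^{k\eta/16}$ on the curve of points $\zeta$ at distance $\eta/8$ from $[-3,3]$. Apply Cauchy's formula on this curve to $\rho(t)/(t-z)$ and to $\rho(t)$. For symmetric $W'$ with $\|W'\|_{\mathrm{op}}\le3$ and resolvent $\Gs'$ we obtain
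\begin{equation}\label{eq:cauchy}
p(W')=\Gs'(z)+\int\Gs'(\zeta)\,\nu_1(\mathrm d\zeta),\qquad \rho(W')=\int\Gs'(\zeta)\,\nu_2(\mathrm d\zeta).
\end{equation}
Here $\nu_1,\nu_2$ do not depend on $W'$, their total variation is at most $C\eta^{-1}\ee^{-k\eta/8}$, and $\|\Gs'(\zeta)\|_{\mathrm{op}}\le8/\eta$.

The coefficients of $p$ and $\rho$ are bounded by $C^k$. So products of boundedly many entries of $P$ and $R$, and their derivatives of bounded order, are at most $b^{Ck}$ on $[-1,1]^\Ecal$. By Theorem~\ref{thm:indep} the event $\|W\|_{\mathrm{op}}>\frac52$ contributes $O(\ee^{-cb})$ to the norms below, and we omit it. Off this event, \eqref{eq:cauchy} bounds all these quantities by a fixed power of $b$. Hence estimates in the sense of $\prec$ imply estimates of their norms.

Let $U$ be a set of boundedly many edges, with vertex set $V(U)$. A \emph{$U$-modification} $W'$ of $W$ is obtained by replacing $\xi_e$, $e\in U$, with arbitrary numbers in $[-1,1]$. If $\max_{u,w}|\Gs_{uw}(\zeta)|=o(\sqrt b)$, then the identity $\Gs'=\Gs-\Gs(W'-W)\Gs'$ gives
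\begin{equation}\label{eq:modify}
\max_{u\in V(U)}|\Gs'_{uw}(\zeta)|\le2\max_{u\in V(U)}|\Gs_{uw}(\zeta)|\qquad\text{for all }w.
\end{equation}
Using the same identity again, together with the Ward identity, we see that \eqref{eq:indep} holds simultaneously for all $U$-modifications.

Finally we define the reduction of polynomials. Put
\[
h_{2i}(t)=(t^2-1)^i,\qquad h_{2i+1}(t)=t(t^2-1)^i,\qquad h_\delta=\prod_eh_{\delta_e}(x_e)\quad(\delta\in\mathbb N_0^\Ecal).
\]
The \emph{height} of $\delta$ is $\sum_e\lfloor\delta_e/2\rfloor$. For $Q=\sum_\delta c_\delta h_\delta$ let $\Lambda_JQ$ be the sum of the terms of height at most $J$. Thus $\Lambda_0Q$ is the multi-affine polynomial that agrees with $Q$ on sign vectors. From $th_{2i}=h_{2i+1}$ and $th_{2i+1}=h_{2i+2}+h_{2i}$ we get
\begin{equation}\label{eq:commutator}
x_e\Lambda_JQ-\Lambda_J(x_eQ)=\sum_{\delta\text{ of height }J,\ \delta_e\text{ odd}}c_\delta\,h_{\delta+1_e}.
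\end{equation}
For $J=0$ the right side is $(x_e^2-1)\,\partial_e\Lambda_0Q$, where $\partial_e=\partial/\partial x_e$.

In one variable, the coefficient of $h_j$ is a divided difference of order $j$ with nodes $\pm1$ if $j$ is odd, and the mean of two such differences if $j$ is even. It is therefore $1/j!$ times an average of the $j$-th derivative over $[-1,1]$. For $d\in\mathbb N_0^U$ put $Q_{U,d}=\sum_{S\cap U=\emptyset}c_{d+1_S}\,x_S$. Then for every sign vector $\xi$
\begin{equation}\label{eq:divided}
|Q_{U,d}(\xi)|\le\sup|\partial^dQ|,
\end{equation}
where the supremum is over all $U$-modifications.

\subsection{The Local Law in Mean}

We prove statement 1. Let $k=\lfloor c_0L\rfloor$ and $\eta\ge CL^{-1}\log L$, with $C$ so large that $\ee^{-k\eta/8}\le L^{-10}$. For neighbors $j\ne j'$ of $u$, both different from $u$, define the multi-affine polynomials
\[
\Gamma_u=\Lambda_0P_{uv},\qquad F_{uj}=\partial_{uj}\Gamma_j,\qquad F_{ujj'}=\partial_{uj'}F_{uj}.
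\]
Their boundaries are $\{u\}\triangle\{v\}$, $\{u\}\triangle\{v\}$ and $\{j'\}\triangle\{v\}$.

\medskip\noindent\underline{Step 1: Norms.} We claim that
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\Gamma_v-m\|\le\frac C{L\eta},\qquad \sum_u\|R_{uv}\|^2\le \frac{C}{L^2},\\
\sum_u\|\Gamma_u\|^2+\sum_{u,j}\|F_{uj}\|^2+\sum_{u,j,j'}\|F_{ujj'}\|^2\le\frac C\eta .
\end{gathered}
\end{equation}
These polynomials depend only on the ball of radius $k+1$ around $v$, which is the same graph for all $n\ge b^2$. So we may assume $n\le b^2$ in this step, and Theorem~\ref{thm:indep} applies. The first two bounds follow from \eqref{eq:indep}, \eqref{eq:cauchy} and $b^\eps\Psi\le1/(L\eta)$.

For the third we may assume $\max_{u,w}|\Gs_{uw}(z)|\le2$, so that $\sum_u|\Gs_{uv}(z)|^2\le2/\eta$. By \eqref{eq:modify}, modifications at $U=\{uj\}$ and at $U=\{uj,uj'\}$ satisfy, respectively,
\[
|\partial_{uj}\Gs'_{jv}(z)|\le\frac C{\sqrt b}\max_{w\in\{u,j\}}|\Gs_{wv}(z)|,\qquad
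|\partial_{uj'}\partial_{uj}\Gs'_{jv}(z)|\le\frac Cb\max_{w\in\{u,j,j'\}}|\Gs_{wv}(z)| .
\]
The sums of the squares of these bounds are at most $C/\eta$. Since $8/\eta=o(\sqrt b)$, the same argument at the points $\zeta$ of \eqref{eq:cauchy} gives $C\eta^{-6}$. As $\nu_1$ has total variation at most $CL^{-9}$, the claim follows from \eqref{eq:divided} and Minkowski's inequality.

\medskip\noindent\underline{Step 2: An approximate inverse.} Let $\tilde a$ be obtained from $a$ by replacing the diagonal entries with independent uniform signs, independent of $a$. From now on all polynomials are evaluated at $\tilde a$. By \eqref{eq:inverse} and \eqref{eq:commutator}, the vector $Z_u=\sum_j(X_n-z)_{uj}\Gamma_j-\delta_{uv}$ satisfies
\begin{equation}\label{eq:Z}
Z_u=-\Lambda_0R_{uv}+\frac{\vartheta(a_{uu}-\tilde a_{uu})}{\sqrt b}\,\Gamma_u+\frac1{\sqrt b}\sum_{j\sim u,\ j\ne u}y_{uj}F_{uj}.
\end{equation}
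Let $g$ be a polynomial in $a$. Then $\E\, g\,\tilde a_S\tilde a_{S'}$ vanishes if $S\triangle S'$ contains a loop. Otherwise it equals $\E\, g\,a_{S\triangle S'}a_T^2$, where $T$ consists of the edges of $S\cap S'$ that are not loops. So (O1)--(O3) can be combined with the second case of Lemma~\ref{lem:gram}; all degrees are at most $2k+6\le L$. In particular (O1) gives
\[
\E|\Gamma_v-m|^2\le C\|\Gamma_v-m\|^2,\quad \E|\Lambda_0R_{uv}|^2\le C\|R_{uv}\|^2,\quad \E(1+a_{uu}^2)|\Gamma_u|^2\le C\|\Gamma_u\|^2 .
\]
Since $F_{uj}$ does not contain $x_{uj}$, condition (O3) gives $\E\, y_{uj}^2|F_{uj}|^2\le CbL^{-2}\|F_{uj}\|^2$. For $j\ne j'$ split $F_{uj}$ into $x_{uj'}F_{ujj'}$ and a part free of $x_{uj'}$, and split $F_{uj'}$ in the same way with respect to $x_{uj}$. Apply (O2) to the product of the two free parts and (O3) to the other three products. In the two mixed products the boundaries differ in two vertices, so Lemma~\ref{lem:gram} gains a factor $b^{-1/2}$. Therefore
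\[
|\E\, y_{uj}y_{uj'}F_{uj}\overline{F_{uj'}}|\le\frac C{L^2}\big(\|F_{uj}\|+\sqrt b\,\|F_{ujj'}\|\big)\big(\|F_{uj'}\|+\sqrt b\,\|F_{uj'j}\|\big).
\]
Summing over $j$ and $j'$ yields
\[
\frac1b\,\E\Big|\sum_jy_{uj}F_{uj}\Big|^2\le\frac C{L^2}\Big(\sum_j\|F_{uj}\|^2+\sum_{j,j'}\|F_{ujj'}\|^2\Big).
\]
With \eqref{eq:norms}, \eqref{eq:Z} and $L^2\le b$ we conclude that $\E\sum_u|Z_u|^2\le C/(L^2\eta)$.

\medskip\noindent\underline{Step 3: Conclusion.} We have $G_{vv}=\Gamma_v-\sum_uG_{vu}Z_u$. Put $\Delta=|G_{vv}-m|$ and $\chi^2=\eta^{-1}\sum_u|Z_u|^2$, so that $\E\chi^2\le C/(L\eta)^2$. The Ward identity for $G$ gives
\[
\Delta\le|\Gamma_v-m|+\chi\sqrt{1+\Delta}\le|\Gamma_v-m|+\chi+\tfrac12\chi^2+\tfrac12\Delta .
\]
Hence $\E\Delta\le C/(L\eta)$, which proves statement 1. \qed

\subsection{Sign Entries}\label{sec:signs}

For statements 2 and 3 fix $\eps>0$ and $z$ with $n^\eps/M\le\eta\le1$, where $M=L$ in statement 2. In particular $b\ge L\ge M\ge n^\eps$. Put $k=\lceil n^{\eps/2}/\eta\rceil\le2Mn^{-\eps/2}$. Then the measures in \eqref{eq:cauchy} are smaller than any power of $1/n$. Define
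\[
q_1=P_{uv}-m\delta_{uv},\qquad q_2=\frac1{|A|}\sum_{j\in A}P_{jj}-m,
\]
and let $\hat q_1,\hat q_2$ be the same expressions with $G$ in place of $P$. It suffices to show
\begin{equation}\label{eq:goal}
\hat q_1\prec\Psi,\qquad \hat q_2\prec1/(M\eta).
\end{equation}
Indeed, $m_n-m$ is the average of $\hat q_2$ over $v$. Since $G$ and $m$ are $n^2$-Lipschitz in $z$, a union bound over a grid then gives the first two bounds of \eqref{eq:local} for all $z$ at once.

\begin{proof}[Proof of statement 2]
Fix $r\in\mathbb N$ and let $Q=|q|^{2r}$, where $q$ is $q_1$, $q_2$ or an entry $R_{jw}$ with $w\in A$. Then $Q$ has empty boundary and degree at most $k'=2rk\le c_0L$. As $\omega\le k'$, Lemma~\ref{lem:count} shows that for $1\le s\le k'$ at most
\[
(2b)^s\sum_{\ell\le s}\frac{\omega^\ell}{\ell!}\le\Big(\frac{2\ee k'b}s\Big)^s
\]
multisets of $s$ edges in $V$ have empty boundary. Since $Q(a)=\Lambda_0Q(a)$, condition (O1) and the Cauchy-Schwarz inequality give
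\begin{equation}\label{eq:transfer}
\E Q(a)\le K\|Q\|\Big(\sum_{s\ge0}(2\ee k'/L)^s\Big)^{1/2}\le C\|Q\| .
\end{equation}
By \eqref{eq:indep} and \eqref{eq:cauchy}, in the three cases $\|Q\|$ is $\prec\Psi^{2r}$, $\prec\Psi^{4r}$, and $\prec n^{-D}$ for every $D$. As $r$ is arbitrary, Markov's inequality yields $q_1(a)\prec\Psi$, $q_2(a)\prec\Psi^2$ and $R_{jw}(a)\prec n^{-D}$. Finally $G=P(a)+GR(a)$ by \eqref{eq:inverse}, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauss}]
Take $\xi$ standard Gaussian and expand $Q$ in products of Hermite polynomials. These are orthogonal with norm at least $1$, and only multisets of edges with empty boundary occur. So \eqref{eq:hermite} and the same count give \eqref{eq:transfer}. The bounds on $\|Q\|$ follow from the Gaussian case of Theorem~\ref{thm:indep}, whose tail bound controls the event $\|W\|_{\mathrm{op}}>\frac52$. The conclusion is unchanged.
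\end{proof}

\subsection{High Moments for General Entries}

We prove statement 3. Put $\tau=(Lb)^{-1/2}$, $\Theta=\omega b\tau\ge1$ and $\phi=n^{-\eps/2}$. The definition of $M$ and the bound $\omega\le\min(M,n/b)$ imply $\omega^2\le L/M$. Hence
\begin{equation}\label{eq:parameters}
k\omega\le2L\phi,\qquad \Theta\Psi\le\phi,\qquad \Theta\Psi^2\le1/(M\eta).
\end{equation}
Constants may now depend on two fixed integers $r$ and $J$.

\begin{lemma}\label{lem:products}
Let $\delta,\delta'$ have height at most $J+1$, and let $h_\delta h_{\delta'}$ have degree at most $L$. Let $s$ and $t$ be the numbers of edges with $\{\delta_e,\delta'_e\}=\{0,1\}$ and $\{0,2\}$ respectively. Then $|\E\, h_\delta(a)h_{\delta'}(a)|\le C\,2^s\gamma_s\tau^t$.
\end{lemma}
\begin{proof}
An edge with $\delta_e=\delta'_e=1$ contributes $1+y_e$. The edges with $\delta_e+\delta'_e\ge3$ are bounded in number and degree, and we expand their factors in $1,a_e,y_e,a_e^3,a_e^4,\dots$ After multiplying out, (SO) bounds each term by $C\gamma_{s+t+i+i'}$. Here $i$ counts the $y_e$ taken from factors $1+y_e$, while $t$ and $i'$ are bounded. Convexity of $s\log s$ gives $\gamma_{s_1+\dots+s_4}\le\prod_{l=1}^42^{s_l}\gamma_{s_l}$. It remains to note that $\gamma_t\le C\tau^t$, $\gamma_{i'}\le1$ and, since $L\tau\le1$,
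\[
\sum_{i\ge1}\frac{L^i}{i!}\,2^i\gamma_i\le\sum_{i\ge1}(2\ee/\sqrt i)^i<\infty.\qedhere
\]
\end{proof}

For $Q=\sum c_\delta h_\delta$ of degree at most $rk$ define, with $s$ and $t$ as in the lemma,
\[
N_l(Q)^2=\sum_{\delta,\delta'\text{ of height }l}|c_\delta c_{\delta'}|\,2^s\gamma_s\tau^t .
\]
If $\delta_e$ and $\delta'_e$ are both odd, adding $1_e$ to both changes neither $s$ nor $t$. So Lemma~\ref{lem:products} and \eqref{eq:commutator} give
\begin{equation}\label{eq:majorant}
\E|\Lambda_JQ(a)|^2\le C\sum_{l\le J}N_l(Q)^2,\qquad
\E\big|\big(x_e\Lambda_JQ-\Lambda_J(x_eQ)\big)(a)\big|^2\le CN_J(Q)^2 .
\end{equation}

\begin{lemma}\label{lem:power}
Let $q\in\{q_1,q_2\}$, $0\le i<r$, $l\le J$, $j\in[n]$ and $w\in A$. Then
\begin{enumerate}
\item[i)] $N_l(q_1^r)\prec\Psi^r$ and $N_l(q_2^r)\prec(M\eta)^{-r}$,
\item[ii)] $N_J(P_{jw}q^i)^2\prec n^r\phi^{J/6}$,
\item[iii)] $N_l(R_{jw}q^i)\prec n^{-D}$ for every $D$.
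\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Step 1: Reduction to chains.} Let $Q$ be one of these polynomials; it has a boundary. Group the pairs $\delta,\delta'$ by the set $U=\{e:\max(\delta_e,\delta'_e)\ge2\}$ and by their restrictions $d,d'$ to $U$. The size of $U$ and the multiplicities $\mu_e=d_e+d'_e\ge2$ are bounded, and $t=\#\{e\in U:\mu_e=2\}$. Let $U_{\mathrm{odd}}$ consist of the edges with odd $\mu_e$. The boundaries of $Q_{U,d}$ and $Q_{U,d'}$ differ by $\partial U_{\mathrm{odd}}$. By \eqref{eq:parameters} the first case of Lemma~\ref{lem:gram} applies, and
\begin{equation}\label{eq:grouped}
N_l(Q)^2\le C\sum_{U,d,d'}\tau^t\,b^{-|\partial U_{\mathrm{odd}}|/4}\,\|Q_{U,d}\|\,\|Q_{U,d'}\| .
\end{equation}
The sum has polynomially many terms. We bound the norms by \eqref{eq:divided}. Then \eqref{eq:cauchy} proves iii), and in i) and ii) it allows us to replace $P$ by the resolvent $\Gs'=\Gs'(z)$ of a $U$-modification.

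Differentiating an entry $\Gs'_{jw}$ a total of $h$ times gives $O(b^{-h/2})$ times a bounded sum of \emph{chains}
\[
\Gs'_{ju_1}\Gs'_{u_1'u_2}\cdots\Gs'_{u_h'w},\qquad u_1u_1',\dots,u_hu_h'\in U .
\]
Diagonal entries are $\prec1$ and off-diagonal entries are $\prec\Psi$. So the product of the norms in \eqref{eq:grouped} is bounded by boundedly many terms. Each corresponds to at most $2r$ chains, which together use every $e\in U$ exactly $\mu_e$ times. There are boundedly many patterns of coincidences among the vertices. We fix one and count its placements in $V$.

\smallskip\noindent\underline{Step 2: Weights of components.} An edge carries the factor $\varpi_e=\tau/b$ if $\mu_e=2$, and $\varpi_e=b^{-\mu_e/2}$ otherwise. As $\tau\le b^{-1/2}$,
\begin{equation}\label{eq:edge}
b\varpi_e\le b^{-\lfloor\mu_e/2\rfloor/2}\le b^{-\mu_e/6}.
\end{equation}
Let $\Kcal$ be a component of $U$, with cycle rank $\beta$ and total multiplicity $\mu_\Kcal=\sum_{e\in\Kcal}\mu_e$. It has at most $\omega b^{|V(\Kcal)|}$ placements. Apart from resolvent entries it thus contributes at most
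\[
\mathcal W_\Kcal=\omega\, b^{\,1-\beta-|\partial\Kcal_{\mathrm{odd}}|/4}\prod_{e\in\Kcal}(b\varpi_e).
\]
We claim that $\mathcal W_\Kcal\le\Theta$. This is clear if some $\mu_e\ne3$, for then $b\varpi_e\le\tau$. Otherwise $\Kcal=\Kcal_{\mathrm{odd}}$ has $\beta\ge1$ or is a tree with at least two leaves, and so $\mathcal W_\Kcal\le\omega\le\Theta$. Moreover $\mathcal W_\Kcal\le b^{2-\mu_\Kcal/6}$ by \eqref{eq:edge}. Use the first bound and \eqref{eq:parameters} if $\mu_\Kcal\le24$, and otherwise the second bound and $b^{-1/2}\le\phi$. This gives
\begin{equation}\label{eq:component}
\Psi\,\mathcal W_\Kcal\le\phi^{\mu_\Kcal/24}.
\end{equation}
Call a component \emph{initial} if it contains the first edge of a chain. There are at most $2r$ of these. Every other component is entered by some chain from a different component. The entry used for this is off-diagonal and is neither the first nor the last of its chain. Different components receive different entries, so each non-initial component has its own factor $\Psi$.

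\smallskip\noindent\underline{Step 3: Proof of ii).} For $l=J$ we have $\sum_\Kcal\mu_\Kcal\ge4J$. By \eqref{eq:component} the contribution of the pattern is $\prec\Psi^{-2r}\phi^{J/6}\le n^r\phi^{J/6}$.

\smallskip\noindent\underline{Step 4: Proof of i) for $q_2$.} An undifferentiated factor is $\prec\Psi^2$ by \eqref{eq:indep}. In a differentiated factor, the first and last entries give $|A|^{-1}\sum_{j\in A}|\Gs'_{ju_1}\Gs'_{u_h'j}|\prec\Psi^2$ by the Ward identity. Initial components contribute at most $\Theta$ each, and the others at most $1$ by \eqref{eq:component}. The total is $\prec(\Theta\Psi^2)^{2r}\le(M\eta)^{-2r}$.

\smallskip\noindent\underline{Step 5: Proof of i) for $q_1$.} All chains now run from $u$ to $v$, and we include coincidences with $u$ and $v$ in the pattern. Let $\Kcal_0$ consist of $u$, $v$ and the components that contain them. Every other component contains the second index of some off-diagonal entry, so it contributes at most $1$ by \eqref{eq:component}.

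An undifferentiated factor is $\prec\Psi$. If a chain has an off-diagonal entry, then its last such entry has its second index in $\Kcal_0$. This entry has not been used yet and gives a factor $\Psi$. The remaining chains, say $N$ of them, are walks of positive length from $u$ to $v$ in $\Kcal_0$.

Identify $u$ with $v$ and choose a spanning tree $\mathcal S$ of the resulting connected multigraph. Each of the $N$ walks uses an edge outside $\mathcal S$ or uses an edge of $\mathcal S$ twice. Hence
\[
N\le\sum_{e\in\mathcal S}\lfloor\mu_e/2\rfloor+\sum_{e\in\Kcal_0\setminus\mathcal S}\mu_e .
\]
There are at most $b^{|\mathcal S|}$ placements of $\Kcal_0$. By \eqref{eq:edge} they contribute at most
\[
\prod_{e\in\mathcal S}(b\varpi_e)\prod_{e\in\Kcal_0\setminus\mathcal S}\varpi_e\le b^{-N/2}\le\Psi^N .
\]
So each of the $2r$ factors gives $\Psi$, and the total is $\prec\Psi^{2r}$.
\end{proof}

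\begin{proof}[Proof of statement 3]
Let $q\in\{q_1,q_2\}$, $0\le i<r$ and $w\in A$. By \eqref{eq:inverse}, for every $u'\in[n]$,
\begin{align*}
\sum_j(H-z)_{u'j}\Lambda_J(P_{jw}q^i)&=\delta_{u'w}\Lambda_J(q^i)-\Lambda_J(R_{u'w}q^i)\\
&\quad+\sum_j\Big(H_{u'j}\Lambda_J(P_{jw}q^i)-\Lambda_J(H_{u'j}P_{jw}q^i)\Big).
\end{align*}
Evaluate this at $a$. Given $r$ and $D$, choose $J$ large. By \eqref{eq:majorant} and Lemma~\ref{lem:power} ii) and iii), the last two terms are then $O(n^{-D-2})$ in $L^2(\Prob)$. Multiply by $G$, whose entries are at most $n$ in modulus, and form the linear combination that defines $q$. We obtain
\[
\Lambda_J(q^{i+1})(a)=\hat q\,\Lambda_J(q^i)(a)+O(n^{-D})\qquad\text{in }L^2(\Prob).
\]
Since $|\hat q|\le2n$, induction gives $\hat q^{\,r}=\Lambda_J(q^r)(a)+O(n^{r-D})$ in $L^2(\Prob)$. Take $D=2r$. Then \eqref{eq:majorant} and Lemma~\ref{lem:power} i) show that
\[
\E|\hat q_1|^{2r}\prec\Psi^{2r},\qquad \E|\hat q_2|^{2r}\prec(M\eta)^{-2r}.
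\]
As $r$ is arbitrary, Markov's inequality gives \eqref{eq:goal}.
\end{proof}

\end{document}
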